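\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\sy}{\mathfrak s}
\newcommand{\ty}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\rightharpoonup^\ast}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Relaxations of vectorial $L^\infty$-functionals]{A characterization of the relaxations of\\ vectorial $L^\infty$-functionals}
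\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functionals arise as weak$^\ast$ relaxations of supremal functionals
\[
W^{1,\infty}(\Omega;\R^m)\ni u\mapsto \esssup_{x\in\Omega}f(\nabla u(x)),
\]
where $\Omega\subset\R^n$ is bounded, open and convex, $n\ge2$ and $m\ge 4n(n+1)$. Every relaxation is lower semicontinuous and does not increase when a map is replaced by a rescaled piece of itself. We show that, on the unit ball of Lipschitz maps, there is no other restriction: each bounded functional with these two properties is the relaxation for some lower semicontinuous, coercive $f$. For a large class of functionals, $f$ can be chosen continuous. As a consequence, we characterize the weak$^\ast$ closures of exact and of uniformly approximate differential inclusions. The proofs rest on a compact set of matrices whose differential inclusion reproduces a multidimensional shift space, in a way that is stable under $L^\infty$-perturbations.
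\end{abstract}

\maketitle

\section{Introduction}

Supremal functionals describe variational problems in which the worst value of a quantity matters more than its average, as in optimal Lipschitz extension or dielectric breakdown. The basic example is
\begin{equation}\label{J}
W^{1,\infty}(\Omega;\R^m)\ni u\mapsto J_f(u):=\esssup_{x\in\Omega}f(\nabla u(x)),
\end{equation}
with a lower semicontinuous supremand $f:\R^{m\times n}\to\R$ that is coercive, i.e., $f(\xi)\to\infty$ as $|\xi|\to\infty$. Barron, Jensen \& Wang~\cite{BJW} characterized the weak$^\ast$ lower semicontinuity of $J_f$ by strong Morrey quasiconvexity of $f$. Without this property, limits of minimizing sequences are governed by the relaxation
\[
J_f^{\rm rlx}(u):=\inf\Big\{\liminf_{j\to\infty}J_f(u_j):\ u_j\wsto u\text{ in }W^{1,\infty}(\Omega;\R^m)\Big\}.
\]
If $n=1$ or $m=1$, relaxation amounts to level convexification of the supremand~\cite{BL,Pri}. For integral functionals with standard growth, it amounts to quasiconvexification in all dimensions~\cite{Dac}. For \eqref{J} in the vectorial case, Prinari \& Zappale~\cite{PZ} treated level convex supremands that are merely Borel measurable, and Ribeiro \& Zappale~\cite{RZ} compared the relevant convexity notions. The general relaxation problem is recorded as open in~\cite{BEZ}.

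Our starting point is the work of Kreisbeck \& Zappale~\cite{KZ} on nonlocal functionals $\esssup_{x,y}W(u(x),u(y))$. They reduced relaxation to finding the weak$^\ast$ closures of the inclusions given by the sublevel sets, and proved for scalar $u$ that the form of the functional survives. This can fail for vector-valued $u$~\cite{KRZ}, as it does for double integrals~\cite{KZ2}. Nonlocal expressions are also known to appear in the relaxation of scalar supremal functionals with measurable dependence on $x$~\cite{GPP}. In view of these results, it is natural to ask how much structure the relaxation of \eqref{J} must have:
\begin{itemize}
\item[(Q1)] Which functionals are of the form $J_f^{\rm rlx}$?
\item[(Q2)] Which classes of maps arise as weak$^\ast$ limits of exact, or of uniformly approximate, solutions of an inclusion $\nabla u\in K$ with $K$ compact?
\end{itemize}
We answer both questions on the unit ball
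\[
\B:=\{v\in W^{1,\infty}(\Omega;\R^m):|\nabla v|\le1\text{ a.e.}\},
\]
under the standing assumptions that
\[
\Omega\subset\R^n\text{ is non-empty, bounded, open and convex},\qquad n\ge2,\qquad m\ge4n(n+1).
\]

One restriction comes from the invariance of \eqref{J} under translations and dilations. We call $w$ a \emph{zoom} of $v$ if there are $x_0\in\R^n$ and $r\in\R\setminus\{0\}$ such that
\[
x_0+r\Omega\subset\Omega\qquad\text{and}\qquad\nabla w(x)=\nabla v(x_0+rx)\quad\text{for a.e. }x\in\Omega .
\]
A functional $F$ is \emph{zoom monotone} if $F(w)\le F(v)$ whenever $w$ is a zoom of $v$. In particular, such an $F$ ignores additive constants. Apart from lower semicontinuity, this is the only restriction.

\begin{Theorem}\label{thm:main}
For a bounded functional $F:\B\to\R$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $F=J_f^{\rm rlx}$ on $\B$ for some lower semicontinuous and coercive $f:\R^{m\times n}\to\R$;
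\item[$(ii)$] $F$ is weakly$^\ast$ lower semicontinuous and zoom monotone.
\end{itemize}
\end{Theorem}

The functionals in $(ii)$ are exactly those of the form
\begin{equation}\label{FG}
F(v)=\sup\{G(w): w\text{ is a zoom of }v\},
\end{equation}
with $G:\B\to\R$ bounded, weakly$^\ast$ lower semicontinuous and invariant under addition of constants. Continuity of $G$ can be passed on to the supremand.

\begin{Theorem}\label{thm:cont}
Let $G:\B\to\R$ be weakly$^\ast$ continuous and invariant under addition of constants, and let $F$ be given by \eqref{FG}. Then $F=J_f^{\rm rlx}$ on $\B$ for some continuous and coercive $f:\R^{m\times n}\to\R$.
\end{Theorem}

The proof also answers (Q2).

\begin{Corollary}\label{cor:incl}
A non-empty set $\mathcal M\subset\B$ is weakly$^\ast$ closed and contains all zooms of its elements if and only if there is a compact set $K_{\mathcal M}\subset\R^{m\times n}$ such that
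\begin{align*}
\mathcal M&=\{v\in\B:\text{ there are }u_j\wsto v\text{ with }\nabla u_j\in K_{\mathcal M}\text{ a.e.}\}\\
&=\{v\in\B:\text{ there are }u_j\wsto v\text{ with }\|\dist(\nabla u_j,K_{\mathcal M})\|_{L^\infty}\to0\}.
\end{align*}
\end{Corollary}

\begin{Remark}
a) The lower semicontinuous nonlocal functionals of \cite{KZ}, applied to $\nabla v$, thus occur as relaxations of local ones. So do functionals with no supremal representation at all. For instance, the minimizers in $\B$ of the relaxation for $f=\dist(\cdot,K_{\mathcal M})$ can be precisely the harmonic maps; see Section~\ref{sec:ex}.

b) By scaling, $\B$ can be replaced by a ball of any radius. It cannot be replaced by the whole space (Example~\ref{ex:ball}).

c) The supremand in Theorem~\ref{thm:main} cannot always be continuous, since for continuous and coercive $f$ the functional $J_f^{\rm rlx}$ is continuous in the $W^{1,\infty}$-norm.
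\end{Remark}

The proofs start from a periodic map made of resonant triples of plane waves, a complex version of the test function in \v Sver\'ak's counterexample~\cite{Sve}. Its gradients form a torus $T$. We attach to $T$ further components that store a height function and arbitrary data at every point of $\Z^n$. This gives a single compact set $K\subset\R^{m\times n}$, independent of $F$. The central result is Theorem~\ref{thm:shadow}: finely oscillating solutions of $\nabla u\in K$ are rescaled lattice configurations, and uniformly approximate solutions can be replaced by such configurations without changing the weak$^\ast$ limit. Its local part is an excess decay argument in the manner of Evans~\cite{Eva}. Its global part shows that the wavelength of the oscillation cannot shrink to zero inside the domain. The oscillation therefore cannot be cut off, and it carries information across all of $\Omega$.

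For exact solutions, a single value of the gradient determines the whole configuration, and Theorem~\ref{thm:main} follows quickly. Approximate solutions transmit only finitely many digits from one lattice site to the next. To test $G$ on all scales with such finite information, we use a hierarchy enforced by local rules. This idea comes from the aperiodic tilings of Robinson~\cite{Rob} and Mozes~\cite{Moz}, and our rules follow the self-similar scheme of Ollinger~\cite{Oll}. We prove the version that we need, since it must hold on bounded regions and in every dimension. Realization theorems of a similar spirit are known in symbolic dynamics; see Hochman~\cite{Hoc}.

We do not expect the bound on $m$ to be optimal, and the case of few components, in particular $m=n$, is not addressed. It would also be interesting to describe exactly which $F$ admit a continuous supremand.

After the preliminaries in Section~\ref{sec:pre}, we study the torus $T$ in Section~\ref{sec:torus}. Section~\ref{sec:K} contains the construction of $K$ and the analysis of its differential inclusion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lsc}, and Theorem~\ref{thm:cont} and Corollary~\ref{cor:incl} in Section~\ref{sec:cont}. Examples follow in Section~\ref{sec:ex}.

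\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use Euclidean norms for vectors and matrices. Open balls are denoted by $B(x,r)$, with $B_r=B(0,r)$, and $\one=(1,\dots,1)$. Integer parts of vectors are taken componentwise. Unless stated otherwise, $c,C>0$ depend only on $n$ and $m$.

We assume that $0\in\Omega$ and write $v_t(x):=v(tx)/t$ for $0<t<1$. Then $v_t$ is a zoom of $v$, and $v_t\wsto v$ as $t\to1$. For maps with uniformly bounded gradients, weak$^\ast$ convergence is uniform convergence. Modulo constants, $\B$ is compact for $\|v\|_\ast:=\min_{b\in\R^m}\|v-b\|_{L^\infty(\Omega)}$.

We use two standard facts on $2\times2$ minors of gradients~\cite{Dac}: they are weakly$^\ast$ continuous on $W^{1,\infty}$, and their integrals vanish for compactly supported Lipschitz maps.

\subsection{Two elementary lemmas}
The first lemma is the implication $(i)\Rightarrow(ii)$ of Theorem~\ref{thm:main}.

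\begin{Lemma}\label{lem:nec}
For every lower semicontinuous and coercive $f$, the functional $J_f^{\rm rlx}$ is sequentially weakly$^\ast$ lower semicontinuous and zoom monotone.
\end{Lemma}

\begin{proof}
A bound on $J_f$ gives a bound on the gradient, so lower semicontinuity follows by a diagonal argument. If $u_j\wsto v$ and $w=v(x_0+r\,\cdot)/r+b$ is a zoom of $v$, then $w_j:=u_j(x_0+r\,\cdot)/r+b\wsto w$ and $J_f(w_j)\le J_f(u_j)$.
\end{proof}

The second lemma is a stability property of homotheties.

\begin{Lemma}\label{lem:hom}
Let $D\subset\R^n$ be bounded, open and convex. There are $\delta_D,C_D>0$, unchanged under translations and dilations of $D$, with the following property. Let $\varphi\in C^1(D;\R^n)$, suppose that $\mu:=\partial_1\varphi_1$ has no zeros, and let $|\nabla\varphi-\mu I|\le\delta|\mu|$ with $\delta\le\delta_D$. Then there are $y\in\R^n$ and $\Lambda\in\R$ with $\Lambda\mu>0$, $|\Lambda|\ge\inf|\mu|$ and
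\[
|\varphi(x)-\Lambda x-y|\le C_D\,\delta\,|\Lambda|\diam D\qquad\text{for all }x\in D.
\]
\end{Lemma}

\begin{proof}
Let $\diam D=1$. If $\bar\mu(p,x)$ is the mean of $\mu$ over the segment $[p,x]$, then
\[
\varphi(x)-\varphi(p)=\bar\mu(p,x)\,(x-p+O(\delta)).
\]
Fix non-collinear points $p_0,p_1,p_2\in D$. Set $\Lambda:=\bar\mu(p_0,p_1)$ and choose $y$ such that $\tilde\varphi:=(\varphi-y)/\Lambda$ fixes $p_0$. Then $\tilde\varphi(p_1)=p_1+O(\delta)$.

Suppose that $\tilde\varphi$ moves $p$ and $p'$ by $O(\delta)$, and that $|(x-p)\wedge(x-p')|$ is bounded below by a positive constant depending on $D$. With $t=\bar\mu(p,x)/\Lambda$ and $t'=\bar\mu(p',x)/\Lambda$, we have
\[
t(x-p+O(\delta))-t'(x-p'+O(\delta))=p'-p+O(\delta).
\]
For small $\delta$ this forces $t=1+O(\delta)$, so $\tilde\varphi(x)=x+O(\delta)$. This applies first to $x=p_2$. It then applies to every $x\in D$, because the cyclic sum of the bivectors $(x-p_i)\wedge(x-p_{i+1})$ is a non-zero constant.
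\end{proof}

\section{A rigid torus of gradients}\label{sec:torus}

For $1\le i\le n-1$, consider the triple $\Delta_i:=\{e_i,e_{i+1},-e_i-e_{i+1}\}$, whose elements sum to zero. The union $\W$ of these triples has $2n-1$ elements. With $\chi_k(y):=\exp(2\pi\mathrm i\,k\cdot y)$, define
\[
U(y):=\Big(\frac{\chi_k(y)}{2\pi\mathrm i}\Big)_{k\in\W}\in\C^{\W},\qquad P(y):=\nabla U(y)=(\chi_k(y)k)_{k\in\W},\qquad T:=P(\R^n).
\]
The map $P$ induces a smooth embedding of $\R^n/\Z^n$.

\begin{Lemma}\label{lem:dich}
Let $B$ be a ball, and let $w_j:B\to\C^\W$ be uniformly Lipschitz with $\dist(\nabla w_j,T)\to0$ in $L^2(B)$. Along a subsequence, either $\nabla w_j\wsto0$, or $\nabla w_j\to P(\lambda\,\cdot+y)$ in $L^2(B)$ for some $\lambda\in\R$ and $y\in\R^n$.
\end{Lemma}

\begin{proof}
Choose measurable $\theta_j$ with $\nabla w_j-P(\theta_j)\to0$ in $L^2$, and a subsequence with $\chi_k(\theta_j)\wsto a_k$ for all $k\in\W$. Since $a_kk$ is a gradient, $a_k$ is a function of $k\cdot x$. The weak$^\ast$ continuity of minors gives
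\[
a_ka_l=\overline{a_p}\qquad\text{whenever }\{k,l,p\}=\Delta_i .
\]
At a.e.\ point, the three moduli in a triple are therefore all $0$ or all $1$. Consecutive triples overlap, so $|a_k|$ is independent of $k$. Being a function of $x_1$ alone and also of $x_2$ alone, it is constant. The constant $0$ gives the first alternative.

If the constant is $1$, the convergence is strong. The product $a_{e_i}(x_i)a_{e_{i+1}}(x_{i+1})$ is annihilated by $\partial_i-\partial_{i+1}$. Testing this equation in one of the two variables shows that, locally, both factors solve a linear equation $a'=\text{const}\cdot a$, with the same constant. As they have modulus one, $a_{e_i}(x)=\exp(2\pi\mathrm i(\lambda x_i+y_i))$ with $\lambda\in\R$ independent of $i$. The remaining $a_k$ are determined by these.
\end{proof}

\begin{Lemma}\label{lem:decay}
There are $\tau,\delta_1\in(0,\frac14)$ and $C_1>0$ such that the following holds. Let $w\in W^{1,\infty}(B_1;\C^\W)$, $y\in\R^n$ and $0<\sigma\le\delta_1$ satisfy
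\[
\fint_{B_1}|\nabla w-P(y)|^2\le\sigma^2\qquad\text{and}\qquad\dist(\nabla w,T)\le\delta_1\big(\sigma+|\nabla w-P(y)|\big)\ \text{ a.e.}
\]
Then $\fint_{B_\tau}|\nabla w-P(y')|^2\le\sigma^2/4$ for some $y'$ with $|y'-y|\le C_1\sigma$.
\end{Lemma}

\begin{proof}
\emph{Step 1: A Caccioppoli inequality.} For $\xi=(\xi_k)_{k\in\W}$ with $\xi_k\in\C^n$, set
\[
q_y(\xi):=\sum_{i=1}^{n-1}\sum_{\{k,l\}\subset\Delta_i}{\rm Re}\Big(\overline{\chi_{k+l}(y)}\,\frac{(\xi_k\wedge\xi_l)\cdot(k\wedge l)}{|k\wedge l|^2}\Big),
\]
where the inner sum has three terms. This is a linear combination of real $2\times2$ minors. Let $\zeta_k=\chi_k(y'-y)$. Since $\zeta_k\zeta_l=\overline{\zeta_p}$ in each triple,
\[
q_y(P(y')-P(y))=\sum_i\sum_{\{k,l\}\subset\Delta_i}{\rm Re}\big((\zeta_k-1)(\zeta_l-1)\big)=\frac12\sum_i\sum_{k\in\Delta_i}|\zeta_k-1|^2 .
\]
Young's inequality yields $q_y(\xi-P(y))\ge c|\xi-P(y)|^2-C\dist^2(\xi,T)$ for all $\xi$. The integral of $q_y(\nabla[\beta(w-P(y)x-b)])$ vanishes for every cut-off function $\beta$ and every constant $b$. Expanding it gives, for all $y$ and $r\le\frac12$,
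\begin{equation}\label{cacc}
\fint_{B_r}|\nabla w-P(y)|^2\le\frac C{r^2}\fint_{B_{2r}}|w-P(y)x-b|^2+C\fint_{B_{2r}}\dist^2(\nabla w,T).
\end{equation}

\emph{Step 2: Blow-up.} Multiplying $w_k$ by $\overline{\chi_k(y)}$ reduces the problem to $y=0$. Consider $w_j,\sigma_j$ satisfying the hypotheses with $\delta_1$ replaced by $1/j$. It suffices to obtain the conclusion along a subsequence, with $\tau$ and $C_1$ depending only on $n$.

For suitable constants $b_j$, a subsequence of $\tilde w_j:=(w_j-P(0)x-b_j)/\sigma_j$ converges to some $\tilde w$, weakly in $W^{1,2}$ and strongly in $L^2$. The distance of $\nabla\tilde w_j$ from the tangent space of $T$ at $P(0)$ is at most $C\sigma_j|\nabla\tilde w_j|^2+(1+|\nabla\tilde w_j|)/j$, which tends to zero in $L^1$. Hence $\nabla\tilde w=DP(0)\zeta$ for some $\zeta\in L^2(B_1;\R^n)$.

It follows that $k\cdot\zeta$ is a function of $k\cdot x$ for each $k\in\W$. Thus $\zeta_i=\zeta_i(x_i)$ and $\zeta_i'(x_i)=\zeta_{i+1}'(x_{i+1})$. Therefore $\zeta(x)=\lambda x+\zeta^0$, where $|\lambda|+|\zeta^0|\le C_1$. In particular, $\tilde w(x)=\tilde w(0)+(DP(0)\zeta^0)x+O(|x|^2)$. Now \eqref{cacc}, applied at $\sigma_j\zeta^0$, gives
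\[
\limsup_{j\to\infty}\ \sigma_j^{-2}\fint_{B_\tau}|\nabla w_j-P(\sigma_j\zeta^0)|^2\le C\tau^2,
\]
and we choose $\tau$ with $C\tau^2<\frac14$.
\end{proof}

\section{A differential inclusion for lattice configurations}\label{sec:K}

\subsection{Construction of the set $K$}
A \emph{height function} is a map $h:\Z^n\to\Z^m$ whose increments $h(z+e_i)-h(z)$ lie in $\{-1,0,1\}^m$. A \emph{configuration} is a pair $\omega=(h,a)$ of a height function, taken modulo constants, and an arbitrary \emph{decoration} $a:\Z^n\to\{0,1\}^\N$. We write $\omega(z)$ for the increments and the decoration at $z$, and $(S^z\omega)(z'):=\omega(z+z')$. With the product topology, the set $X$ of configurations is compact, metrizable and totally disconnected. We fix a metric on $X$ and a continuous injection $\iota:X\to[0,1]$.

Let $d:=1/(2n+2)$. For $\kappa=0,\dots,n$ and $z\in\Z^n$, let $Q^\kappa_z:=z+2\kappa d\,\one+[0,1]^n$, and set $\Gamma_\kappa:=\bigcup_z\partial Q_z^\kappa$. A real number is at distance less than $d$ from $2\kappa d+\Z$ for at most one $\kappa$. Hence
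\begin{equation}\label{cover}
\text{for every }y\in\R^n\text{ there is }\kappa\text{ with }\dist(y,\Gamma_\kappa)\ge d .
\end{equation}
The \emph{core} of $Q_z^\kappa$ consists of its points at distance greater than $d/4$ from $\Gamma_\kappa$. Let $\psi^\kappa_z$ be the convolution of the indicator function of $Q_z^\kappa$ with a fixed mollifier supported in $B_{d/4}$. Then $\sum_z\psi_z^\kappa=1$, and $\psi_z^\kappa=1$ on the core of $Q_z^\kappa$.

The space $\C^\W\times\R^2$ has real dimension $4n$. We can therefore split $\R^m$ into $n+1$ blocks $\C^\W\times\R^2\times\R^{m_\kappa}$ with $m_\kappa\ge0$. For a map $u$ into $\R^m$ and a matrix $A\in\R^{m\times n}$, we denote the $\C^\W$-parts of block $\kappa$ by $w^\kappa$ and $A^\kappa$.

Let $\Pi y:=(y_1,y_2)$, and let $\eta\in(0,\frac12)$ be small. We will reduce $\eta$ finitely many times, depending only on $n$ and $m$. For $\omega=(h,a)$, define $U_\omega:\R^n\to\R^m$ by letting its block $\kappa$ be
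\[
\Big(U(y),\ \sum_z\iota(S^z\omega)\,\psi_z^\kappa(y)\,\Pi(y-z),\ 0\Big)+\eta\sum_z\psi_z^\kappa(y)\,h_{[\kappa]}(z),
\]
where $h_{[\kappa]}$ is block $\kappa$ of $h$. The gradient $\nabla U_\omega(y)$ is continuous in $(\omega,y)$ and uniformly Lipschitz in $y$, and $\nabla U_\omega(y+z)=\nabla U_{S^z\omega}(y)$ for $z\in\Z^n$. Thus
\[
K:=\{\nabla U_\omega(y):\omega\in X,\ y\in\R^n\}
\]
is compact. By construction, with constants independent of $\eta$,
\begin{gather}
|U_\omega(y)-\eta h(z)|\le C\quad\text{if }|y-z|\le\sqrt n,\label{height}\\
|(\nabla U_\omega(y))^\kappa-P(y)|\le C\eta,\label{near}\\
\text{block $\kappa$ of }\nabla U_\omega(y)\text{ equals }\big(P(y),\iota(S^z\omega)\Pi,0\big)\text{ on the core of }Q_z^\kappa.\label{core}
\end{gather}

We record two consequences for small $\eta$. First,
\begin{equation}\label{key}
\dist(A^\kappa,T)\le C\eta\,|A^\kappa-P(y)|\qquad\text{if }A\in K\text{ and }\dist(y,\Gamma_\kappa)\ge d/2 .
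\end{equation}
Indeed, let $A=\nabla U_\omega(y')$. If $\dist(y',\Gamma_\kappa)>d/4$, the left-hand side vanishes. Otherwise it is at most $C\eta$, while $|A^\kappa-P(y)|\ge c$ by \eqref{near}.

Second, $\nabla U_\omega(y)=\nabla U_{\omega'}(y')$ implies that $y=y'+z$ and $\omega'=S^z\omega$ for some $z\in\Z^n$. To see this, choose $\kappa$ for $y$ as in \eqref{cover}. By \eqref{near}, also $\dist(y',\Gamma_\kappa)>d/4$, and \eqref{core} applies to both matrices. In particular, the \emph{phase} $y\in\R^n/\Z^n$ is a continuous function on $K$, and $\omega\mapsto\nabla U_\omega(0)$ is an embedding.

A \emph{model} with \emph{frequency} $\lambda\in\R$ is a map
\[
M(x)=\nabla U_\omega(\lambda x+y),\qquad x\in\R^n .
\]
It is determined by $M(0)$ and $\lambda$. Comparing phases shows that two models which agree on a ball have the same frequency and agree everywhere. Consequently, $(M(0),\lambda)\mapsto M$ is a continuous injection of $K\times[-3,3]$ into $L^2(B_1)$, and by compactness
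\begin{equation}\label{inverse}
\text{its inverse is uniformly continuous.}
\end{equation}

\subsection{Local structure of approximate solutions}

\begin{Lemma}\label{lem:local}
There is $\delta_2>0$ such that the following holds for all sufficiently small $\eta$. Let $u_j\in W^{1,\infty}(B_1;\R^m)$ and $y\in\R^n$ satisfy
\[
\eps_j:=\|\dist(\nabla u_j,K)\|_{L^\infty(B_1)}\to0\qquad\text{and}\qquad\fint_{B_1}|\nabla w_j^0-P(y)|^2\le\delta_2^2 .
\]
Then a subsequence of $(\nabla u_j)_j$ converges in $L^2(B_{1/2})$ to a model.
\end{Lemma}

\begin{proof}
Choose $\kappa$ as in \eqref{cover} and $z$ with $y\in Q_z^\kappa$. Let $\sigma_0:=\min\{\delta_1,d/(4C_1)\}$. By \eqref{near}, $|\nabla w_j^\kappa-\nabla w_j^0|\le C\eta+2\eps_j$. For small $\delta_2,\eta$ and large $j$, the case $i=0$ of the following statement therefore holds: for each $x\in B_{1/2}$ there is $y_i$ with
\[
|y_i-y|\le2C_1\sigma_0(1-2^{-i})\qquad\text{and}\qquad\fint_{B(x,\tau^i/2)}|\nabla w_j^\kappa-P(y_i)|^2\le4^{-i}\sigma_0^2 .
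\]
Here $|y_i-y|\le d/2$, so \eqref{key} gives $\dist(\nabla w_j^\kappa,T)\le2\eps_j+\delta_1|\nabla w_j^\kappa-P(y_i)|$ for small $\eta$. Lemma~\ref{lem:decay} thus leads from $i$ to $i+1$ as long as $2\eps_j\le\delta_12^{-i}\sigma_0$. Hence the statement holds for each fixed $i$ once $j$ is large. Covering $B_{1/2}$ by such balls with bounded overlap, we obtain
\begin{equation}\label{T0}
\dist\big(\nabla w_j^\kappa,P(\overline{B(y,d/2)})\big)\to0\qquad\text{in }L^2(B_{1/2}).
\end{equation}
The mean of $\nabla w_j^\kappa$ over $B_{1/2}$ is within $\sigma_0$ of $P(y)$, and so stays away from zero. By Lemma~\ref{lem:dich}, a subsequence of $(\nabla w_j^\kappa)_j$ converges in $L^2(B_{1/2})$ to some $P(\lambda\,\cdot+y')$.

Select measurable maps $\omega_j:B_{1/2}\to X$ and $\theta_j:B_{1/2}\to Q_z^\kappa$ with $|\nabla u_j-\nabla U_{\omega_j}(\theta_j)|\le\eps_j$. By \eqref{T0} and \eqref{near}, $\theta_j$ takes values in the core of $Q_z^\kappa$ outside sets whose measure tends to zero. In view of \eqref{core}, $\theta_j\to\lambda\,\cdot+y'$ in measure, after adding an integer vector to $y'$.

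Moreover, the $\R^2$-part of block $\kappa$ of $u_j$ has gradient $\iota_j\Pi+o(1)$ in $L^2$, where $\iota_j:=\iota(S^z\omega_j)$. Let $\iota_j\wsto\bar\iota$ along a subsequence. Both $\bar\iota e_1$ and $\bar\iota e_2$ are gradients, so $\bar\iota$ is constant. The weak$^\ast$ continuity of minors gives $\iota_j^2\wsto\bar\iota^{\,2}$, whence $\iota_j\to\bar\iota$ in $L^2$. As $\iota$ is an embedding, $\omega_j$ converges in measure to a constant $\omega\in X$. Thus $\nabla u_j\to\nabla U_\omega(\lambda\,\cdot+y')$.
\end{proof}

To detect the scale on which $u$ oscillates, we use
\[
\alpha(x,r):=\Big|\fint_{x+[-r/4,r/4]^n}\partial_1w^0_{e_1}\Big| .
\]
If $\nabla w^0=P(\lambda\,\cdot+y)$, then $\alpha(x,r)=|(\sin t)/t|$ with $t=\pi\lambda r/2$. This is at least $2/\pi$ exactly when $|\lambda|r\le1$, with equality exactly when $|\lambda|r=1$. From now on, $R:=20n$.

\begin{Proposition}\label{prop:models}
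Let $\eta$ be sufficiently small. For every $\delta>0$ there is $\eps>0$ such that, if $\dist(\nabla u,K)\le\eps$ a.e.\ in $B(x,2Rr)$ and $\alpha(x,r)\ge2/\pi$, then:
\begin{itemize}
\item[$(i)$] $\alpha(x',r')>2/\pi$ whenever $|x'-x|\le Rr$ and $r/4\le r'\le r/2$;
\item[$(ii)$] there is a model $M$ with frequency $\lambda$ such that $|\lambda|r\le\frac54$ and $\fint_{B(x,Rr)}|\nabla u-M|^2\le\delta^2$, and with $|\lambda|r\ge\frac34$ if $\alpha(x,r)=2/\pi$.
\end{itemize}
If $\nabla u\in K$ a.e.\ in $B(x,2Rr)$, then $(ii)$ holds with $\delta=0$.
\end{Proposition}

\begin{proof}
Let $x=0$ and $r=1$. By \eqref{near}, $\dist(\nabla w^0,T)\le C\eta+\eps$. Given $\delta_3>0$, Lemma~\ref{lem:dich} and a contradiction argument show that, for $\eta$ and $\eps$ small in terms of $\delta_3$,
\begin{equation}\label{coarse}
\|\nabla w^0-P(\lambda_0\,\cdot+y_0)\|_{L^2(B_{2R})}\le\delta_3
\end{equation}
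for some $y_0$ and some $|\lambda_0|\le1$, with $|\lambda_0|=1$ if $\alpha(0,1)=2/\pi$. For small $\delta_3$, this gives $(i)$.

Fix $r_1\in(0,1)$ such that $P$ oscillates by at most $\delta_2/2$ on balls of radius $r_1$. Then fix $\delta_3$ so small that \eqref{coarse}, with $2\delta_3$ in place of $\delta_3$, implies the rescaled smallness hypothesis of Lemma~\ref{lem:local} on each ball $B(x',r_1)$ with $|x'|\le R$.

Consider a sequence $u_j$ satisfying the assumptions with $\eps_j\to0$. After passing to a subsequence and doubling $\delta_3$, we may take $\lambda_0,y_0$ independent of $j$. Cover $\overline{B_R}$ by finitely many balls $B(x',r_1/2)$ and apply Lemma~\ref{lem:local} to each. The limit models agree on overlaps, so a subsequence of $(\nabla u_j)_j$ converges in $L^2(B_R)$ to a single model $\nabla U_\omega(\lambda\,\cdot+y)$. By \eqref{near} and \eqref{coarse},
\[
\|P(\lambda\,\cdot+y)-P(\lambda_0\,\cdot+y_0)\|_{L^2(B_R)}\le2\delta_3+C\eta ,
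\]
which forces $|\lambda-\lambda_0|\le\frac14$ if $\delta_3$ and $\eta$ are small. This proves $(ii)$ by contradiction. The last assertion follows by taking a constant sequence.
\end{proof}

The value of $\eta$ is now fixed, and constants may depend on it.

\subsection{Propagation of oscillations}
Let $D$ be bounded, open and convex, and let $r_0>0$. We consider Lipschitz maps $u$ such that
\begin{equation}\label{hyp}
\dist(\nabla u,K)\le\eps\ \text{ a.e.\ in }D+B_{2Rr_0}\qquad\text{and}\qquad\alpha(x,r_0)<2/\pi\ \text{ for all }x\in D .
\end{equation}
The local wavelength of $u$ at $x\in D$ is
\[
s(x):=\sup\big(\{0\}\cup\{r\in(0,r_0]:\alpha(x,r)\ge2/\pi\}\big).
\]
In the next proposition, $o(1)$ denotes quantities that tend to zero as $\eps\to0$, uniformly in $u$, $D$, $r_0$ and the points involved.

\begin{Proposition}\label{prop:prop}
There is $\eps_0>0$ such that \eqref{hyp} with $\eps\le\eps_0$ implies that $s>0$ on $D$ and
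\begin{equation}\label{slow}
s(x)/2\le s(x')\le2s(x)\qquad\text{for }x,x'\in D\text{ with }|x'-x|\le Rs(x).
\end{equation}
Moreover, there are a smooth map $\varphi:D\to\R^n$ and configurations $\omega_x$, $x\in D$, such that, with $\mu:=\partial_1\varphi_1$,
\begin{itemize}
\item[$(a)$] $\nabla\varphi=\mu(I+o(1))$ and $\frac12\le|\mu|s\le2$;
\item[$(b)$] $\fint_{B(x,s(x))}|\nabla u-\nabla U_{\omega_x}\circ\varphi|=o(1)$ whenever $B(x,s(x))\subset D$;
\item[$(c)$] $\nabla U_{\omega_x}(\varphi(x'))-\nabla U_{\omega_{x'}}(\varphi(x'))=o(1)$ whenever $|x'-x|<Rs(x)/2$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Step 1: Local models.} Let $D_+:=\{s>0\}$. At Lebesgue points of $\nabla u$ we have $\lim_{r\to0}\alpha(x,r)\ge1-C\eta-\eps>2/\pi$, as $\eta$ and $\eps$ are small. So $D_+\neq\emptyset$. For $x\in D_+$, continuity gives $\alpha(x,s(x))=2/\pi$. Proposition~\ref{prop:models}$(i)$ yields the lower bound in \eqref{slow} for such $x$, and the upper bound follows by exchanging $x$ and $x'$. In particular, $D_+$ is open.

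For $x\in D_+$, Proposition~\ref{prop:models}$(ii)$ provides a model $M_x=\nabla U_{\omega_x}\circ\varphi_x$ that is $o(1)$-close to $\nabla u$ in mean square on $B(x,Rs(x))$. Here $\varphi_x$ is affine, $\nabla\varphi_x=\lambda_xI$ and $\frac34\le|\lambda_x|s(x)\le\frac54$. If $x'\in D$ and $|x'-x|<Rs(x)/2$, then both $M_x$ and $M_{x'}$ are close to $\nabla u$ on $B(x',s(x))$. By \eqref{inverse} and the continuity of the phase,
\begin{equation}\label{cons}
|M_x(x')-M_{x'}(x')|+s(x)|\lambda_x-\lambda_{x'}|+\dist\big(\varphi_x(x')-\varphi_{x'}(x'),\Z^n\big)=o(1).
\end{equation}

\emph{Step 2: Gluing the phases.} Take a maximal family of points $x_\nu\in D_+$ for which the balls $B(x_\nu,s(x_\nu)/4)$ are disjoint. By \eqref{slow}, the balls $B(x_\nu,3s(x_\nu)/4)$ cover $D_+$, and the balls $B(x_\nu,s(x_\nu))$ are locally finite with bounded overlap on $D_+$. Hence there is a smooth partition of unity $(\beta_\nu)$ on $D_+$, subordinate to the latter balls, with $|\nabla\beta_\nu|\le C/s$.

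Near a given $x\in D_+$, use \eqref{cons} to choose $z_\nu\in\Z^n$ with $\varphi_{x_\nu}(x)-z_\nu=\varphi_x(x)+o(1)$ for the relevant indices $\nu$. The expressions $\sum_\nu\beta_\nu(\varphi_{x_\nu}-z_\nu)$ define a smooth map $\varphi:D_+\to\R^n/\Z^n$ with
\begin{equation}\label{phi}
\varphi(x)=\varphi_x(x)+o(1)\mod\Z^n,\qquad\nabla\varphi(x)=\lambda_x(I+o(1)).
\end{equation}
On every convex open subset of $D_+$, it lifts to a map into $\R^n$ satisfying $(a)$.

\emph{Step 3: $D_+=D$.} Otherwise there is a ball $B\subset D_+$ with a boundary point $x_0\in D\setminus D_+$. By \eqref{slow}, $Rs(x)<|x-x_0|$ for $x\in B$, so $|\mu(x)|\ge R/(2|x-x_0|)$. Integrating $(a)$ along the radius that ends at $x_0$ shows that the lift of $\varphi$ is unbounded on $B$. For small $\eps_0$, this contradicts Lemma~\ref{lem:hom}, whose constants are the same for all balls.

We can now lift $\varphi$ on $D$. Replace each pair $(\omega_x,\varphi_x)$ by a suitable $(S^z\omega_x,\varphi_x-z)$, which leaves $M_x$ unchanged. By \eqref{cons} and \eqref{phi}, we can achieve in this way that $\varphi=\varphi_x+o(1)$ on the connected set $D\cap B(x,Rs(x)/2)$. Then $(b)$ follows from the choice of $M_x$, and $(c)$ from \eqref{cons}.
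\end{proof}

As a first consequence, an approximate solution cannot visit two separated parts of $K$, not even on a small set.

\begin{Lemma}\label{lem:split}
For disjoint compact sets $K_1,K_2\subset K$ there is $\eps>0$ with the following property. If $u$ satisfies \eqref{hyp} with error $\eps_0$, and $\dist(\nabla u,K_1\cup K_2)\le\eps$ a.e.\ in $D$, then $\dist(\nabla u,K_i)\le\eps$ a.e.\ in $D$ for one index $i$.
\end{Lemma}

\begin{proof}
Suppose that both sets $\{x\in D:\dist(\nabla u,K_i)\le\eps\}$, which are disjoint for small $\eps$, have positive measure. Join a density point of the first to a density point of the second. By \eqref{slow}, $s$ has a positive lower bound on this segment. For all small $r$, iterating Proposition~\ref{prop:models}$(i)$ gives $\alpha(\cdot,r)\ge2/\pi$ on the segment. By continuity, there is a point $x$ on the segment, with $B(x,2Rr)\subset D$, such that each of the two sets fills half of $B(x,r)$.

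The model $M$ from Proposition~\ref{prop:models}$(ii)$ is $C/r$-Lipschitz, and its mean distance from $\nabla u$ on $B(x,r)$ tends to zero with $\eps$. So the connected set $M(B(x,r))$ lies in a small neighborhood of $K_1\cup K_2$ and comes close to both sets. This is impossible for small $\eps$.
\end{proof}

\subsection{Asymptotic analysis of approximate solutions}

\begin{Theorem}\label{thm:shadow}
Let $K'\subset K$ be compact and $0<t<1$. Suppose that $u_j\wsto u$ in $W^{1,\infty}(\Omega;\R^m)$ with $|\nabla u|\le\frac12$, and that $\|\dist(\nabla u_j,K')\|_{L^\infty}\to0$. Then, for large $j$, there are models $M_j=\nabla U_{\omega_j}(\Lambda_j\,\cdot+y_j)$ such that
\[
|\Lambda_j|\to\infty,\qquad M_j\wsto\nabla u\ \text{ in }L^\infty(t\Omega),\qquad\sup_{t\Omega}\dist(M_j,K')\to0 .
\]
If $\nabla u_j\in K$ a.e., one can take $M_j=\nabla u_j$ on $t\Omega$.
\end{Theorem}

\begin{proof}
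Fix $t<t_1<t_2<1$ and let $D:=t_2\Omega$. The function $\alpha$ associated with $u_j$ satisfies
\begin{equation}\label{high}
\alpha(x,r)\le\tfrac12+4\|u_j-u\|_{L^\infty}/r .
\end{equation}
Hence \eqref{hyp} holds for large $j$, with $\eps\to0$ and $r_0\to0$ as $j\to\infty$. We mostly omit the index $j$.

If $\nabla u_j\in K$ a.e., then $s>0$ and Proposition~\ref{prop:models} show that $\nabla u_j$ agrees near each point of $D$ with a model whose frequency has modulus at least $3/(4r_0)$. These models coincide because $D$ is connected, and we are done.

In general, take $\varphi$ and $\omega_x$ from Proposition~\ref{prop:prop}. Lemma~\ref{lem:hom} gives $\Lambda$ and $y$ such that $|\Lambda|\ge1/(2r_0)\to\infty$ and $\tilde\varphi:=(\varphi-y)/\Lambda$ converges uniformly on $D$ to the identity.

\emph{Step 1: Configurations at lattice points.} Consider points $z\in\Z^n$ with $(z-y)/\Lambda$ in a fixed compact subset of $D$. By a degree argument, $z=\varphi(x_z)$ for some $x_z\in D$. Set $\omega^z:=\omega_{x_z}$. Along any ray from $x_z$, the component of $\varphi$ in the direction of the ray is monotone by $(a)$. By $(a)$ and \eqref{slow}, its slope has modulus at least $1/(8s(x_z))$ within distance $Rs(x_z)/2$ of $x_z$. As $R/16>\sqrt n$, the inequality $|\varphi(x)-z|\le\sqrt n$ forces $|x-x_z|<Rs(x_z)/2$. So $(c)$ gives
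\begin{equation}\label{pseudo}
\nabla U_{\omega^z}(\varphi(x))=\nabla U_{\omega_x}(\varphi(x))+o(1)\qquad\text{if }|\varphi(x)-z|\le\sqrt n .
\end{equation}
Take $x=x_{z'}$ for a neighbor $z'$ of $z$. Since $\omega\mapsto\nabla U_\omega(0)$ is an embedding, the distance between $S^{z'}\omega^z$ and $S^{z'}\omega^{z'}$ is $o(1)$.

\emph{Step 2: A single configuration.} Define $\omega(z):=\omega^z(z)$. Using Step~1 finitely many times, we see that for each fixed $p\in\Z^n$ the distance between $\omega(z+p)$ and $\omega^z(z+p)$ is $o(1)$, uniformly in $z$. In particular, for large $j$ the increments prescribed by $\omega$ sum to zero around each unit square.

Let $Z:=\Z^n\cap(\Lambda t_1\Omega+y)$. By convexity, lattice loops that stay within distance $\sqrt n$ of $\Lambda t_1\Omega+y$ can be contracted across unit squares on which $\omega$ is defined. So the increments have a primitive $h$ there. Any two points of $Z$ are joined by a shortest lattice path that follows the segment between them. Hence each component $h_k$ is $1$-Lipschitz on $Z$ for the $\ell^1$-norm, and $\min_{z'\in Z}(h_k(z')+|z-z'|_1)$ extends $h|_Z$ to a height function. Extending the decoration arbitrarily, we obtain $\omega\in X$. The distance between $S^z\omega$ and $S^z\omega^z$ is $o(1)$ when $(z-y)/\Lambda$ lies in a fixed compact subset of $t_1\Omega$.

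Together with \eqref{pseudo}, $(b)$ and $(c)$, this gives
\begin{equation}\label{meanclose}
\fint_{B(x,s(x))}|\nabla u_j-\nabla U_\omega\circ\varphi|=o(1)\qquad\text{locally uniformly for }x\in t_1\Omega .
\end{equation}
On this ball, $\nabla U_\omega\circ\varphi$ is $C/s(x)$-Lipschitz, so $\dist(\nabla U_\omega(\varphi(x)),K')=o(1)$. For large $j$, the image under $\tilde\varphi$ of a fixed compact subset of $t_1\Omega$ contains $t\Omega$. Thus $M_j:=\nabla U_\omega(\Lambda\,\cdot+y)$ satisfies $\sup_{t\Omega}\dist(M_j,K')\to0$.

\emph{Step 3: The weak$^\ast$ limit.} The function $\tilde\mu:=\mu/\Lambda=\partial_1\tilde\varphi_1$ is positive, and integration along lines shows that it is bounded in $L^1(D)$. For $k\ne i$, property $(a)$ gives
\[
\tilde\mu\,(\partial_iu_j+o(1))=\partial_k(\tilde\varphi_k\,\partial_iu_j)-\partial_i(\tilde\varphi_k\,\partial_ku_j)\ \longrightarrow\ \partial_k(x_k\partial_iu)-\partial_i(x_k\partial_ku)=\partial_iu
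\]
in the sense of distributions.

Let $V_j:=U_\omega(\Lambda\,\cdot+y)/\Lambda$, so that $\nabla(V_j\circ\tilde\varphi)=\tilde\mu\,(\nabla U_\omega\circ\varphi+o(1))$. The balls $B(x_\nu,s(x_\nu))$ from the proof of Proposition~\ref{prop:prop} have bounded overlap, and $\tilde\mu$ varies by a bounded factor on each. Summing \eqref{meanclose} over those that meet $t\Omega$, we obtain
\[
\int_{t\Omega}|\nabla(V_j\circ\tilde\varphi)-\tilde\mu\nabla u_j|\le o(1)\int_D\tilde\mu\to0 .
\]
Finally, $V_j\circ\tilde\varphi-V_j\to0$ uniformly, since the maps $V_j$ are uniformly Lipschitz. Hence $M_j=\nabla V_j\wsto\nabla u$ on $t\Omega$.
\end{proof}

\section{Lower semicontinuous supremands}\label{sec:lsc}

In this section and the next, we normalize $F$ and $G$ to take values in $[0,1]$. We construct $f$ with $J_f^{\rm rlx}(\eta v)=F(v)$ for $v\in\B$. The required supremand is then $f(\eta\,\cdot)$.

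Extend each component of $v\in\B$ to a $1$-Lipschitz function on $\R^n$. For $\Lambda>0$,
\[
h_{v,\Lambda}(z):=\lfloor\Lambda v(z/\Lambda)\rfloor
\]
is a height function. By \eqref{height}, there is a constant $C_0$ such that every $\omega$ with this height function satisfies
\begin{equation}\label{sample}
|\eta^{-1}U_\omega(y)-\Lambda v(y/\Lambda)|\le C_0\qquad\text{for all }y\in\R^n .
\end{equation}
For $\omega\in X$, $\lambda\neq0$ and $y\in\R^n$, we write
\[
v_{\omega,\lambda,y}(x):=\frac{U_\omega(\lambda x+y)}{\eta\lambda},\qquad x\in\Omega .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nec}, it remains to show that $(ii)$ implies $(i)$.

\emph{Step 1: The supremand.} We use the first digit of the decoration to mark a region. Let $Y(\omega)$ be the union of the cubes $z+[0,1]^n$ for which $a(z)$ starts with $1$. A \emph{window} of $\omega$ is a pair $(\lambda,y)$ with $\lambda\ne0$ and $\lambda\overline\Omega+y\subset{\rm int}\,Y(\omega)$. Define
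\begin{align*}
F_\lambda(w)&:=\min\big(\{1\}\cup\{F(v):v\in\B,\ \|v-w\|_\ast\le C_0/|\lambda|\}\big),\\
\Theta(\omega)&:=\sup\big(\{0\}\cup\{F_\lambda(v_{\omega,\lambda,y}):(\lambda,y)\text{ is a window of }\omega\}\big).
\end{align*}
Since $\B$ is compact modulo constants and $F$ is lower semicontinuous, the minimum exists and $F_\lambda$ is lower semicontinuous for $\|\cdot\|_\ast$. The configurations that have a given window form an open set. Hence $\Theta$ is lower semicontinuous, and it is invariant under shifts. Set
\[
f(\xi):=\begin{cases}\Theta(\omega)&\text{if }\xi=\nabla U_\omega(y)\text{ with }y\in Y(\omega),\\ \max\{1,|\xi|\}&\text{otherwise.}\end{cases}
\]
This is well defined, because $\xi\in K$ determines $(\omega,y)$ up to a shift. The first case describes a compact set, on which $f$ is lower semicontinuous and at most $1$. So $f$ is lower semicontinuous and coercive.

\emph{Step 2: Upper bound.} Let $v\in\B$ and $0<t<1$. Let $\omega$ have height function $h_{v,\Lambda}$, and mark exactly the cubes contained in $\Lambda\Omega$. For every window $(\lambda,y)$, the map $x\mapsto\Lambda v((\lambda x+y)/\Lambda)/\lambda$ is a zoom of $v$. By \eqref{sample}, it lies within $C_0/|\lambda|$ of $v_{\omega,\lambda,y}$. Zoom monotonicity gives $\Theta(\omega)\le F(v)$.

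For large $\Lambda$ we have $t\Lambda\Omega\subset Y(\omega)$, and so $J_f(\eta v_{\omega,t\Lambda,0})\le F(v)$. Also $v_{\omega,t\Lambda,0}\wsto v_t$ as $\Lambda\to\infty$. Letting $t\to1$ yields $J_f^{\rm rlx}(\eta v)\le F(v)$.

\emph{Step 3: Lower bound.} Since $F\le1$, it suffices to show that $F(v)\le c$ whenever $u_j\wsto\eta v$ and $J_f(u_j)\le c<1$. In this case $\nabla u_j\in K$ a.e. Let $t<t'<1$. By Theorem~\ref{thm:shadow}, $\nabla u_j=\nabla U_{\omega_j}(\Lambda_j\,\cdot+y_j)$ on $t'\Omega$, with $|\Lambda_j|\to\infty$. The definition of $f$ gives $\Theta(\omega_j)\le c$ and, as $Y(\omega_j)$ is closed, $\Lambda_jt'\Omega+y_j\subset Y(\omega_j)$. So $(t\Lambda_j,y_j)$ is a window of $\omega_j$, and there are $v^j\in\B$ with
\[
F(v^j)\le c\qquad\text{and}\qquad\|v^j-\eta^{-1}(u_j)_t\|_\ast\le\frac{C_0}{t|\Lambda_j|} .
\]
Thus $\|v^j-v_t\|_\ast\to0$. Lower semicontinuity gives first $F(v_t)\le c$, and then $F(v)\le c$.
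\end{proof}

\section{Continuous supremands}\label{sec:cont}

\subsection{Hierarchies from local rules}
Let $\mathcal S$ be a finite set of symbols with a parity map $p:\mathcal S\to(\Z/2\Z)^n$. Let $H_1,\dots,H_n,V\subset\mathcal S\times\mathcal S$ be relations such that $p(\ty)=p(\sy)+e_i$ for $(\sy,\ty)\in H_i$. A \emph{tower} is a sequence of maps $\sy^\ell:\Z^n\to\mathcal S$, $\ell\ge0$, such that for all $\ell,z,i$,
\[
p(\sy^\ell(z))=z\bmod2,\qquad(\sy^\ell(z),\sy^\ell(z+e_i))\in H_i,\qquad(\sy^\ell(z),\sy^{\ell+1}(\lfloor z/2\rfloor))\in V .
\]

We will store all levels of a tower on the edges of a single lattice. A \emph{color} is an element of $(\Z/2\Z)^n\times\mathcal S$. A color $\gamma$ \emph{fits} a symbol $\sy$ in direction $i$ if either $p(\sy)\in\{0,e_i\}$, or $\gamma=(p(\sy),\ty)$ with $(\sy,\ty)\in V$. Suppose that each site $z$ carries a symbol $\sy(z)$, and each edge from $z$ to $z+e_i$ a color $\gamma_i(z)$. The \emph{rules at $z$} are the following.
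\begin{itemize}
\item[(R1)] $(\sy(z),\sy(z+e_i))\in H_i$ for all $i$.
\item[(R2)] $\gamma_i(z)$ fits $\sy(z)$ in direction $i$, for all $i$.
\item[(R3)] Either $\gamma_i(z-e_i)=\gamma_i(z)$ for all $i$, or there is a color $(q,\ty)$ with $q\ne0$ such that, for each $i$:
\begin{itemize}
\item if $q\ne e_i$, then $\gamma_i(z)=(q,\ty)$ and $\gamma_i(z-e_i)=(q+e_i,\ty')$, where $\ty'=\ty$ if $q_i=1$, and $(\ty',\ty)\in H_i$ if $q_i=0$;
\item if $q=e_i$, then $\gamma_i(z-e_i)=\gamma_i(z)$, and this color fits $\ty$ in direction $i$.
\end{itemize}
\end{itemize}
It is essential that (R3) involves only the colors of the $2n$ edges at $z$. For a convex open set $E$, let $E^{(r)}:=\{y\in E:\dist(y,\partial E)>r\}$.

\begin{Lemma}\label{lem:tower}
$(i)$ For every tower there are colors $\gamma$ such that $(\sy^0,\gamma)$ obeys the rules on all of $\Z^n$.

$(ii)$ Let $(\sy,\gamma)$ obey the rules at all lattice points of a bounded, convex open set $E$. After a translation by an integer vector, there is a pair $(\sy',\gamma')$ that obeys the rules, and satisfies $p(\sy(2\zeta+\one))=\one$ and $(\sy(2\zeta+\one),\sy'(\zeta))\in V$, at all lattice points $\zeta\in\frac12E^{(5\sqrt n)}$.
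\end{Lemma}

\begin{proof}
$(i)$ Give all edges on the coordinate axes one fixed color. For any other edge, from $z$ to $z+e_i$, let $2^\ell$ be the largest power of two that divides all $z_j$ with $j\ne i$. Put $\zeta=\lfloor z/2^\ell\rfloor$ and
\[
\gamma_i(z):=\big(\zeta\bmod2,\ \sy^{\ell+1}(\lfloor\zeta/2\rfloor)\big).
\]
For all $k\ge0$ and $\zeta\in\Z^n$, every edge on the segment from $2^k\zeta$ to $2^k(\zeta+e_i)$ then has a color that fits $\sy^k(\zeta)$ in direction $i$. Indeed, if $\zeta\bmod2\notin\{0,e_i\}$, then $\ell=k$ for these edges. The case $k=0$ is (R2), and (R1) is clear.

At $z=0$, the first alternative of (R3) holds. Otherwise write $z=2^k\zeta$ with $q:=\zeta\bmod2\neq0$, and let $\ty:=\sy^{k+1}(\lfloor\zeta/2\rfloor)$. If $q\ne e_i$, the two edges at $z$ in direction $i$ have $\ell=k$. Their colors are $(q,\ty)$ and $(q+e_i,\sy^{k+1}(\lfloor(\zeta-e_i)/2\rfloor))$, as required. If $q=e_i$, these edges lie on an axis or have $\ell>k$, and so have the same color. They lie on the segment from $2^{k+1}\lfloor\zeta/2\rfloor$ to $2^{k+1}(\lfloor\zeta/2\rfloor+e_i)$, so this color fits $\ty$.

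$(ii)$ The lattice points of $E^{(\sqrt n)}$ are joined by lattice paths in $E$. By (R1), we can translate so that $p(\sy(z))=z\bmod2$ on $E^{(\sqrt n)}$. All sites used below are within distance $\sqrt n+3$ of $2\zeta$, and so belong to this set.

If $z\bmod2\ne0$, choose $j$ with $z\bmod2\neq e_j$. By (R2), the first entries of $\gamma_j(z)$ and $\gamma_j(z-e_j)$ are $z\bmod2$ and $(z+e_j)\bmod2$. So the second alternative of (R3) holds, with $q=z\bmod2$ and a unique symbol $\ty=\ty(z)$, and $(\sy(z),\ty(z))\in V$. The case $q_i=1$, $q\neq e_i$ shows that $\ty$ is constant on $2\zeta+(\{0,1\}^n\setminus\{0\})$. Call its value $\sy'(\zeta)$, and set $\gamma_i'(\zeta):=\gamma_i(2\zeta)$.

Rule (R3) at $2\zeta+2e_i+e_j$, with $j\neq i$, gives (R1) for $\sy'$. Rule (R3) at $2\zeta+e_i$ gives (R2) for $(\sy',\gamma')$. Rule (R3) at $2\zeta-e_i$ gives $\gamma_i'(\zeta-e_i)=\gamma_i(2\zeta-e_i)$. Hence the colors of $\gamma'$ around $\zeta$ are those of $\gamma$ around $2\zeta$, and (R3) is inherited.
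\end{proof}

\subsection{Encoding of all scales}
Let $G$ and $F$ be as in Theorem~\ref{thm:cont}. Fix an integer $N\ge3$. For $v\in\B$ and $\Lambda>0$, write $\Lambda^\ell:=2^{-\ell}\Lambda$ and $h^\ell:=h_{v,\Lambda^\ell}$, so that
\begin{equation}\label{renorm}
h^{\ell+1}(z)=\lfloor h^\ell(2z)/2\rfloor .
\end{equation}
Let $\sy^\ell(z)$ be the symbol that records:
\begin{itemize}
\item the parity $z\bmod2$ and the \emph{bit} $h^\ell(z)\bmod2\in\{0,1\}^m$;
\item for each $z'\in\{-N,\dots,N\}^n$, the difference $h^\ell(z+z')-h^\ell(z)$, and whether $z+z'$ is \emph{inside}, that is, lies in $\Lambda^\ell\Omega$;
\item the \emph{value} $\lceil NF(v)\rceil/N$.
\end{itemize}
Let $\mathcal S$ be the finite set of all symbols that arise for some $v,\Lambda,\ell,z$. Let $H_i$ and $V$ consist of all pairs that arise as $(\sy^\ell(z),\sy^\ell(z+e_i))$ and $(\sy^\ell(z),\sy^{\ell+1}(\lfloor z/2\rfloor))$, respectively. Every pair $(v,\Lambda)$ then defines a tower, and Lemma~\ref{lem:tower}$(i)$ provides colors for it. We call $(\sy^0(z),\gamma_1(z),\dots,\gamma_n(z))$ the \emph{$N$-th layer} at $z$.

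Let $\omega(v,\Lambda)$ be the configuration with height function $h_{v,\Lambda}$ whose decoration at $z$ lists the $N$-th layers for all $N\ge3$, together with a binary expansion of $F(v)$ that is the same at all sites. Here we use a fixed embedding of a countable product of finite sets into $\{0,1\}^\N$. Define
\[
K_\ast:=\overline{\{\nabla U_{\omega(v,\Lambda)}(y):\ v\in\B,\ \Lambda>0,\ B(y,1)\subset\Lambda\Omega\}}\subset K .
\]
Limits of shifts of the configurations $\omega(v,\Lambda)$ still carry the same binary expansion at all sites. Therefore each of its digits is a well-defined continuous function on $K_\ast$. So is the number $g\in[0,1]$ that the digits represent.

\begin{Proposition}\label{prop:lower}
Let $v\in\B$ and $c\in[0,1]$. If $u_j\wsto\eta v$ and $\|\dist(\nabla u_j,K_\ast\cap\{g\le c\})\|_{L^\infty}\to0$, then $G(v)\le c$.
\end{Proposition}

\begin{proof}
Let $t<t'<1$ and apply Theorem~\ref{thm:shadow} on $t'\Omega$. We obtain $\omega_j,\Lambda_j,y_j$ with
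\begin{equation}\label{conv}
\|v_{\omega_j,t\Lambda_j,y_j}-v_t\|_\ast\to0,
\end{equation}
such that $\nabla U_{\omega_j}$ approaches $K_\ast\cap\{g\le c\}$ uniformly on $E_0:=\Lambda_jt'\Omega+y_j$. Fix a large $N$, and then let $j$ be large.

\emph{Step 1: The rules hold.} Let $z\in E_0\cap\Z^n$. The matrix $\nabla U_{\omega_j}(z)$ is close to some $\nabla U_{\omega(\tilde v,\tilde\Lambda)}(\tilde y)$ with $B(\tilde y,1)\subset\tilde\Lambda\Omega$ and $F(\tilde v)\le c+1/N$. By continuity of the phase, $\tilde y$ is close to a lattice point $\tilde z\in\tilde\Lambda\Omega$. Hence $S^z\omega_j$ is close to $S^{\tilde z}\omega(\tilde v,\tilde\Lambda)$. For large $j$, uniformly in $z$, their increments and $N$-th layers therefore coincide on $\{-1,0,1\}^n$.

Consequently, the $N$-th layer $(\sy^0,\gamma)$ of $\omega_j$ obeys the rules on $E_0$. Each of its symbols records the true increments of the height function $h$ of $\omega_j$ at its own site, declares that site to be inside, and has value at most $c+2/N$.

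\emph{Step 2: Passing to a coarse lattice.} Choose $\ell\geq 0$ such that $\lambda:=2^{-\ell}\Lambda_j$ satisfies $N/2<|\lambda|\diam\Omega\le N$. Apply Lemma~\ref{lem:tower}$(ii)$ $\ell$ times. The translations that occur amount to one integer translation of the original lattice, which we absorb into $\omega_j$ and $y_j$. We obtain symbols $\sy^k$ on sets $E_k$, $k\le\ell$, with
\[
E_{k+1}=\tfrac12E_k^{(5\sqrt n)}\qquad\text{and hence}\qquad(2^{-k}E_0)^{(5\sqrt n)}\subset E_k\subset2^{-k}E_0 .
\]

Let $b^k(z)$ be the bit of $\sy^k(z)$. Define $\bar h^k:E_k\cap\Z^n\to\R^m$ by
\[
\bar h^0:=h,\qquad\bar h^{k+1}(z):=\tfrac12\big(\bar h^k(2z)-b^k(2z)\big).
\]
Summing a geometric series shows that each component of $\bar h^k(z)-2^{-k}h(2^kz)$ has modulus at most $1$.

We claim that $\sy^k(z)$ records the increments of $\bar h^k$ from $z$ to its neighbors in $E_k$, declares $z$ to be inside, and has value at most $c+2/N$. For $k=0$ this is Step~1. Assume the claim for $k$, and let $z\in E_{k+1}$. Symbols related by $H_i$ record the same data on their common range. Hence $\sy^k(2z+\one)$ records the differences of $\bar h^k$ and the bits $b^k$ at $2z$ and $2z\pm2e_i$, and declares $2z$ to be inside. The pair $(\sy^k(2z+\one),\sy^{k+1}(z))$ belongs to $V$, so it occurs in one of the towers defined above. There \eqref{renorm} holds, and the claim for $k+1$ follows.

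\emph{Step 3: One symbol sees the whole domain.} Let $y':=2^{-\ell}y_j$, and let $Z$ be the set of vertices of all unit lattice cubes that meet $\lambda t\Omega+y'$. If $N$ is large in terms of $t,t',\Omega$, then $Z\subset E_\ell$. Moreover, $Z$ is connected by lattice edges and has diameter at most $N$.

Fix $z_0\in Z$. Following the relations $H_i$ along paths in $Z$, we find that $\sy^\ell(z_0)$ records $\bar h^\ell-\bar h^\ell(z_0)$ on all of $Z$ and declares all of $Z$ to be inside. This symbol belongs to $\mathcal S$. So there are $\tilde v\in\B$ with $F(\tilde v)\le c+2/N$, $\tilde\lambda>0$ and $\tilde z\in\Z^n$ such that
\[
Z+\tilde z\subset\tilde\lambda\Omega\qquad\text{and}\qquad\bar h^\ell-h_{\tilde v,\tilde\lambda}(\cdot+\tilde z)\ \text{ is constant on }Z .
\]
By convexity, $\lambda t\Omega+y'+\tilde z\subset\tilde\lambda\Omega$. Therefore
\[
w(x):=\frac{\tilde\lambda}{\lambda t}\,\tilde v\Big(\frac{\lambda tx+y'+\tilde z}{\tilde\lambda}\Big)
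\]
is a zoom of $\tilde v$, and $G(w)\le F(\tilde v)\le c+2/N$. From \eqref{height} and the bound on $\bar h^\ell-2^{-\ell}h(2^\ell\,\cdot)$, we get
\[
\|v_{\omega_j,t\Lambda_j,y_j}-w\|_\ast\le\frac{C}{t|\lambda|}\le\frac{C\diam\Omega}{tN}.
\]
Now use \eqref{conv} and let $N\to\infty$. The continuity of $G$ gives $G(v_t)\le c$, and letting $t\to1$ concludes the proof.
\end{proof}

\subsection{Construction of the supremand}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Extend $g$ to a continuous function $\R^{m\times n}\to[0,1]$. We introduce two non-decreasing functions $\rho_1,\rho_2:[0,\eps_0]\to[0,1]$.

Let $\rho_1(\eps)$ be the supremum of $\esssup_Dg(\nabla u)-\essinf_Dg(\nabla u)$ over all $u,D,r_0$ that satisfy \eqref{hyp} with error $\eps_0$ and $\dist(\nabla u,K_\ast)\le\eps$ a.e.\ in $D$. Each binary digit splits $K_\ast$ into two disjoint compact sets. Applying Lemma~\ref{lem:split} to any finite number of digits shows that $\rho_1(\eps)\to0$ as $\eps\to0$.

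Let $\rho_2(\eps)$ be the supremum of $0$ and of $G(v)-\esssup_\Omega g(\nabla u)$ over all $v\in\B$ and $u$ with $\|u-\eta v\|_{L^\infty}\le\eps$ and $\dist(\nabla u,K_\ast)\le\eps$ a.e.\ in $\Omega$. Then $\rho_2(\eps)\to0$ as well. Otherwise, the compactness of $\B$ modulo constants would produce $u_j\wsto\eta v$ with $\dist(\nabla u_j,K_\ast)\to0$ uniformly and $\esssup g(\nabla u_j)\to c<G(v)$. The distance of $\nabla u_j$ from $K_\ast\cap\{g\le c\}$ would then tend to zero uniformly, contradicting Proposition~\ref{prop:lower}.

Choose a continuous, increasing and unbounded function $\rho$ on $[0,\infty)$ with $\rho(0)=0$, $\rho(\eps_0)\ge1$ and $\rho\ge\rho_1+\rho_2$ on $[0,\eps_0]$. Then
\[
f(\xi):=g(\xi)+\rho(\dist(\xi,K_\ast))
\]
is continuous and coercive.

Let $v\in\B$ and $0<t<1$. For large $\Lambda$, the gradient of $\eta v_{\omega(v,\Lambda),t\Lambda,0}$ takes values in $K_\ast\cap\{g=F(v)\}$. By \eqref{sample}, these maps converge to $\eta v_t$ as $\Lambda\to\infty$. A diagonal argument gives
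\begin{equation}\label{rec}
u_j\wsto\eta v\qquad\text{with}\qquad f(\nabla u_j)=F(v)\ \text{ in }\Omega .
\end{equation}
In particular, $J_f^{\rm rlx}(\eta v)\le F(v)$.

For the lower bound, it suffices to consider $u_j\wsto\eta v$ with $J_f(u_j)<1$. Then $\dist(\nabla u_j,K_\ast)\le\eps_0$ a.e. By \eqref{high}, condition \eqref{hyp} holds with error $\eps_0$ on $D=t\Omega$ for large $j$. With $\eps_j:=\esssup_{t\Omega}\dist(\nabla u_j,K_\ast)$, we obtain
\begin{align*}
J_f(u_j)&\ge\essinf_{t\Omega}g(\nabla u_j)+\rho(\eps_j)\ge\esssup_{t\Omega}g(\nabla u_j)+\rho_2(\eps_j)\\
&\ge G(v_t)-\rho_2\big(\|u_j-\eta v\|_{L^\infty}/t\big).
\end{align*}
The last step applies the definition of $\rho_2$ to $(u_j)_t$ and $v_t$, with the larger of the two errors. Letting $j\to\infty$ and then $t\to1$ gives $J_f^{\rm rlx}(\eta v)\ge G(v)$ for all $v\in\B$. Since $J_f^{\rm rlx}$ is zoom monotone, \eqref{FG} implies $J_f^{\rm rlx}(\eta v)\ge F(v)$.
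\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:incl}]
For any compact set, both classes of limits are closed and invariant under zooms, by the argument of Lemma~\ref{lem:nec}. Conversely, given $\mathcal M$, let $G(v):=\min\{1,\inf_{w\in\mathcal M}\|v-w\|_\ast\}$. Then $F$ vanishes exactly on $\mathcal M$. With $f$ as in the previous proof, set $K_{\mathcal M}:=\{\xi:f(\eta\xi)=0\}$. By \eqref{rec}, every $v\in\mathcal M$ is a limit of exact solutions. If $v\in\B$ is a limit of uniformly approximate solutions, then $F(v)=J_f^{\rm rlx}(\eta v)=0$, because $f$ is continuous.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{Example}
Let $W:\R^{m\times n}\times\R^{m\times n}\to\R$ be continuous, coercive and level convex in each variable separately. Then
\[
F(v)=\esssup_{(x,y)\in\Omega\times\Omega}W(\nabla v(x),\nabla v(y))
\]
is weakly$^\ast$ lower semicontinuous by \cite[Proposition~3.6]{KZ}. It is also zoom monotone and bounded on $\B$. By Theorem~\ref{thm:main}, it agrees on $\B$ with the relaxation of a local supremal functional.
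\end{Example}

\begin{Example}
a) Let $\mathcal M$ consist of the harmonic maps in $\B$, and let $f=\dist(\cdot,K_{\mathcal M})$. For $v\in\B$, we have $J_f^{\rm rlx}(v)=0$ if and only if $\Delta v=0$. If $\Omega=B_1$, the maps $\frac12(x_1^2-x_2^2)e_1$ and $\frac12(x_1^2+x_2^2)e_1$ have equally distributed gradients, but only the first is harmonic. So $J_f^{\rm rlx}$ is not determined by the distribution of the gradient. In particular, it is not of the form $\esssup W(\nabla v(x^1),\dots,\nabla v(x^k))$ for any number $k$ of points.

b) Let $L$ be any non-empty compact subset of the closed unit ball of $\R^{m\times n}$. Let $\mathcal M$ consist of the affine maps with gradient in $L$, and let $f=\dist(\cdot,K_{\mathcal M})$. In the unit ball, the zero set of $\xi\mapsto J_f^{\rm rlx}(\xi x)$ is then $L$. Thus the relaxed values on affine maps need not obey any convexity condition, not even along rank-one lines.
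\end{Example}

\begin{Example}\label{ex:ball}
On $W^{1,\infty}(\Omega;\R^m)$, let $F(v)=\|\nabla v\|_{L^\infty}$ if $v$ is affine, and $F(v)=\|\nabla v\|_{L^\infty}+1$ otherwise. This functional is weakly$^\ast$ lower semicontinuous and zoom monotone, so it is a relaxation on every ball.

Suppose that $F=J_f^{\rm rlx}$ on the whole space, with $f$ lower semicontinuous and coercive. Testing with affine maps gives $f(\xi)\ge|\xi|$. A recovery sequence for $\xi x$ then satisfies $\limsup_j\|\nabla u_j\|_{L^\infty}\le|\xi|$, so $\nabla u_j\to\xi$ in $L^2$. The lower semicontinuity of $f$ yields $f(\xi)=|\xi|$. Hence $J_f^{\rm rlx}(v)=\|\nabla v\|_{L^\infty}$ for all $v$, a contradiction. The restriction to a ball in Theorem~\ref{thm:main} is therefore necessary.
\end{Example}

\end{document}
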